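\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AC}{\mathcal{AC}_0}

\begin{document}

\begin{center}
\Large\bf Asymptotics for nonlinear Hawkes processes by a time change
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gao and Zhu proved a functional central limit theorem, a large deviation principle and a moderate deviation principle for nonlinear Hawkes processes with a large intensity function and a small exciting function. We give a short common proof. The process is the image of a Poisson process under a deterministic map that does not depend on the small parameter. Continuity of this map gives the large deviations, and its derivative gives the other two results. The proof uses no change of measure, no martingale and no tightness estimate, and it needs fewer assumptions.
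\end{abstract}

\section{Introduction}

A simple point process $N$ on $(0,\infty)$ is a Hawkes process with empty past if its intensity is
\[
\lambda_t=\phi\left(\int_0^{t-}h(t-s)\,dN_s\right).
\]
One calls $\phi\geq0$ the intensity function and $h$ the exciting function. The model is due to Hawkes \cite{Hawkes} for affine $\phi$, and to Br\'emaud and Massouli\'e \cite{BM} in general.

The behavior of $N$ over long times has a large literature. For the linear model, see Bacry et al.\ \cite{Bacry} on fluctuations and Bordenave and Torrisi \cite{BT} on large deviations. For the nonlinear model, see Zhu \cite{ZhuCLT,ZhuLDP} on the same questions and Wang and Zhu \cite{WZ} on moderate deviations.

Gao and Zhu \cite{GZ} keep the time horizon fixed and rescale the pair $(\phi,h)$. They consider $Z^\epsilon=\epsilon N^\epsilon$ as $\epsilon\to0$, where $N^\epsilon$ has intensity
\begin{equation}\label{intensity}
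\lambda^\epsilon_t=\frac1\epsilon\,\phi\left(\int_0^{t-}\epsilon h(t-s)\,dN^\epsilon_s\right).
\end{equation}
This also describes the mean process of the networks of Delattre et al.\ \cite{DFH}. The three main theorems of \cite{GZ} give the fluctuations, large deviations and moderate deviations of $Z^\epsilon$. The first is proved there by moment bounds, tightness and a martingale problem. Each of the other two is proved by a change of measure, a local deviation principle and two exponential tightness lemmas, starting from the corresponding principle for the Poisson process.

Later work has refined the mean-field picture. Fluctuations are studied by Chevallier \cite{Chevallier}, Heesen and Stannat \cite{HS}, and Pfaffelhuber et al.\ \cite{PRS}. Deviations of the empirical measure of the network, a finer object that we do not consider, are studied in \cite{GGZ,GZII}. The large deviation proof in \cite{GZII} again relies on tilting and exponential tightness.

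In this paper we derive all three theorems of \cite{GZ} from the equation
\[
Z^\epsilon_t=P^\epsilon\left(\int_0^t\phi\left(\int_0^sh(s-u)\,dZ^\epsilon_u\right)ds\right),
\]
where $P^\epsilon$ is a rescaled Poisson process. We replace $P^\epsilon$ by a deterministic nondecreasing path and ask how the solution depends on it. The difficulty is that paths of finite Poisson cost need not be Lipschitz, so Gronwall's inequality does not give uniqueness. Monotonicity takes the place of the Lipschitz property: if two clocks differ by at most $d$, then each level lies between them for a time $O(d)$. This is the content of Lemma \ref{Cont}. After that, the classical theorems for $P^\epsilon$ carry over to $Z^\epsilon$, and the rate functions come from a change of variables.

Several ingredients are borrowed. Proving limit theorems through time-changed Poisson processes is the method of Kurtz \cite{Kurtz}, \cite[Chapters 6 and 11]{EK}. Continuity of time changes in the Markov case goes back to Helland \cite{Helland}. The closest work on Hawkes processes is \cite{PRS}, which combines the time change with an almost sure Brownian coupling to obtain fluctuations when $\phi$ is bounded, $\phi'$ is Lipschitz and $h\in C^1$. Lemma \ref{Contr} is a version of the extended contraction principle, see Puhalskii and Whitt \cite{PW}, and applying it to a derivative is the delta method of Gao and Zhao \cite{GaoZhao}. Our contribution is the deterministic analysis of the equation with memory, in Lemmas \ref{Diff} and \ref{Cont}. We know of no earlier proof of the two deviation principles along these lines.

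Section \ref{Main} states the theorems and the lemmas behind them, Section \ref{Mean} treats the mean process, and Section \ref{Proofs} contains the proofs.

\section{Main Results}\label{Main}

Fix $T>0$. The first assumption below is in force throughout.

\begin{assumption}\label{A1}
$\phi:\mathbb R\to[0,\infty)$ is $\alpha$-Lipschitz, and $h:[0,T]\to\mathbb R$ is right continuous and of bounded variation.
\end{assumption}

\begin{assumption}\label{A2}
$\phi$ is differentiable.
\end{assumption}

\begin{assumption}\label{A3}
Either $\phi>0$ on $\mathbb R$, or $h\geq0$ and $\phi>0$ on $[0,\infty)$.
\end{assumption}

In all three theorems of \cite{GZ}, $\phi$ is Lipschitz and $h$ is differentiable with an integrable derivative, so Assumption \ref{A1} holds. We do not need the conditions $\alpha\|h\|_{L^1[0,T]}<1$ and $\sup_{x\geq0}|\phi''(x)|<\infty$ used there. Positivity is discussed in Remark \ref{Positivity}.

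We use the following notation.
\begin{itemize}
\item $C[0,T]$ and $D[0,T]$ are the continuous and the c\`adl\`ag real functions on $[0,T]$. The absolutely continuous functions vanishing at $0$ form $\AC[0,T]$, and the nondecreasing ones among them form $\AC^+[0,T]$.
\item $\|f\|_t=\sup_{0\leq s\leq t}|f(s)|$, and $\id(u)=u$.
\item $\mu$ is the signed measure with $\mu([0,t])=h(t)$, and $\kappa=\alpha|\mu|([0,T])$.
\item For $\eta\in D[0,T]$,
\[
H\eta(t)=\int_{[0,t]}\eta(t-u)\,\mu(du),\qquad \Lambda\eta(t)=\int_0^t\phi(H\eta(s))\,ds.
\]
\item $P^\epsilon(u)=\epsilon\Pi(u/\epsilon)$, where $\Pi$ is a Poisson process of rate one. We discard the null set on which $\Pi(u)/u\not\to1$.
\end{itemize}

If $\eta(0)=0$, then $H\eta$ is continuous when $\eta$ is, and Fubini's theorem gives $H\eta(t)=\int_0^th(t-s)\,d\eta(s)$ when $\eta$ has bounded variation. The Lipschitz property and Fubini's theorem also give
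\begin{equation}\label{basic}
\phi(H\eta(t))\leq\phi(0)+\kappa\|\eta\|_t,\qquad
\|\Lambda\eta-\Lambda\zeta\|_t\leq\kappa\int_0^t|\eta(s)-\zeta(s)|\,ds.
\end{equation}
By Picard iteration there is a unique $Z^0\in C[0,T]$ with $Z^0=\Lambda Z^0$. By Gronwall's inequality,
\begin{equation}\label{stable}
\|\eta-\zeta\|_T\leq e^{\kappa T}\,\big\|(\eta-\Lambda\eta)-(\zeta-\Lambda\zeta)\big\|_T,\qquad\eta,\zeta\in D[0,T].
\end{equation}

A \emph{driver} is a nondecreasing c\`adl\`ag function $p$ on $[0,\infty)$ with $p(0)=0$ and $p(u)=O(u)$ as $u\to\infty$. We say that $z\in D[0,T]$ is \emph{driven by} $p$ if
\begin{equation}\label{TC}
z=p\circ\Lambda z,
\end{equation}
and we call $\Lambda z$ its \emph{clock}.

\begin{lemma}\label{Clock}
(a) If drivers $p_n$ converge locally uniformly to a driver $p$, and $z_n$ is driven by $p_n$, then $\sup_n\Lambda z_n(T)<\infty$.

(b) If the driver $p$ is a step function, then \eqref{TC} has exactly one solution. For $p=P^\epsilon$, this solution has the law of $Z^\epsilon$.
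\end{lemma}

From now on $Z^\epsilon$ denotes the solution driven by $P^\epsilon$.

\subsection{Fluctuations}\label{SecCLT}

Under Assumption \ref{A2}, define
\[
A\eta(t)=\int_0^t\phi'(HZ^0(s))\,H\eta(s)\,ds.
\]
Since $\|A\eta\|_t\leq\kappa\int_0^t\|\eta\|_s\,ds$, we have $\|A^k\|\leq(\kappa T)^k/k!$. Hence $1-A$ has a bounded inverse on $C[0,T]$.

\begin{theorem}\label{CLT}
Under Assumptions \ref{A1} and \ref{A2}, $(Z^\epsilon-Z^0)/\sqrt\epsilon$ converges in distribution on $D[0,T]$ to the unique continuous solution of
\begin{equation}\label{Gauss}
X_t=\int_0^t\phi'(HZ^0(s))\,HX(s)\,ds+\int_0^t\sqrt{\phi(HZ^0(s))}\,dW_s,
\end{equation}
where $W$ is a standard Brownian motion. The process $X$ is Gaussian.
\end{theorem}

For absolutely continuous $h$ we have $HX(s)=h(0)X_s+\int_0^sX_uh'(s-u)\,du$, so \eqref{Gauss} is the equation of \cite{GZ}. The theorem rests on differentiating \eqref{TC} at $p=\id$.

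\begin{lemma}\label{Diff}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $a_n>0$ tend to $0$, and let $z_n$ be driven by $p_n$. If $y_n=(p_n-\id)/a_n$ converges locally uniformly to a continuous function $y$, then
\[
\frac{z_n-Z^0}{a_n}\longrightarrow(1-A)^{-1}(y\circ Z^0)\qquad\text{uniformly on }[0,T].
\]
\end{lemma}

\subsection{Large deviations}\label{SecLDP}

Random elements $V^\epsilon$ of $D[0,T]$ satisfy the large deviation principle (LDP) with speed $b(\epsilon)\to\infty$ and good rate function $R$ if the sets $\{R\leq r\}$ are compact and
\[
-\inf_{E^\circ}R\leq\liminf_{\epsilon\to0}\frac{\log\mathbb P(V^\epsilon\in E)}{b(\epsilon)}
\leq\limsup_{\epsilon\to0}\frac{\log\mathbb P(V^\epsilon\in E)}{b(\epsilon)}\leq-\inf_{\overline E}R
\]
for every Borel set $E$ of the Skorokhod topology. All our rate functions are infinite at discontinuous paths, and Skorokhod convergence to a continuous limit is uniform. It is therefore immaterial whether interior, closure and compactness refer to the Skorokhod topology or to the uniform norm. We use the uniform norm.

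Put $\ell(x;y)=x\log(x/y)-x+y$ for $x\geq0$ and $y>0$.

\begin{theorem}\label{LDP}
Under Assumptions \ref{A1} and \ref{A3}, $Z^\epsilon$ satisfies the LDP on $D[0,T]$ with speed $1/\epsilon$ and good rate function
\[
I(\eta)=\int_0^T\ell\left(\eta'(t);\phi\left(\int_0^th(t-s)\,d\eta(s)\right)\right)dt
\]
for $\eta\in\AC^+[0,T]$, and $I(\eta)=\infty$ for all other $\eta$.
\end{theorem}

The main step is the following deterministic statement.

\begin{lemma}\label{Cont}
Let Assumptions \ref{A1} and \ref{A3} hold, and let $p$ be a continuous driver. Then \eqref{TC} has exactly one solution $\Gamma p$. If $z_n$ is driven by $p_n$ and $p_n\to p$ locally uniformly, then $z_n\to\Gamma p$ uniformly.
\end{lemma}

The remaining two lemmas are general facts, and serve for the moderate deviations as well. Let $L$ be one of the functions
\[
L_1(x)=\begin{cases}\ell(x;1),&x\geq0,\\ \infty,&x<0,\end{cases}
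\qquad\qquad L_2(x)=\frac{x^2}{2},
\]
and let $m$ be its zero. Set $S_U(y)=\int_0^UL(y'(u))\,du$ if $y\in\AC[0,U]$, and $S_U(y)=\infty$ otherwise. For paths on $[0,\infty)$, set $S=\sup_US_U$.

\begin{lemma}\label{Contr}
Let $(Y^\epsilon_u)_{u\geq0}$ and $(V^\epsilon_t)_{t\leq T}$ be c\`adl\`ag processes on one probability space. Suppose that $Y^\epsilon$ satisfies the LDP on every $D[0,U]$ with speed $b(\epsilon)$ and good rate function $S_U$. Let $G:\{S<\infty\}\to C[0,T]$ be a map such that $V^{\epsilon_n}(\omega_n)\to Gy$ uniformly whenever $\epsilon_n\to0$, $Y^{\epsilon_n}(\omega_n)\to y$ locally uniformly and $S(y)<\infty$. Then $V^\epsilon$ satisfies the LDP with speed $b(\epsilon)$ and good rate function $R(\eta)=\inf\{S(y):Gy=\eta\}$.
\end{lemma}

\begin{lemma}\label{Cost}
Let $\tau\in C^1[0,T]$ be nondecreasing with $\tau(0)=0$. Then
\[
\inf\{S(y):y\circ\tau=w\}=\int_0^T\tau'(t)\,L\left(\frac{w'(t)}{\tau'(t)}\right)dt
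\]
for $w\in\AC[0,T]$, and the infimum is $\infty$ for all other $w$. Where $\tau'=0$, the integrand means $0$ if $w'=0$ and $\infty$ if $w'\neq0$.
\end{lemma}

\begin{remark}\label{Positivity}
In \cite{GZ}, $\phi$ takes values in $\mathbb R^+$, and $\inf_{x\geq0}\phi(x)>0$ is used as a lower bound for $\phi(H\eta)$. Assumption \ref{A3} covers that setting if $\mathbb R^+$ means $(0,\infty)$, and also if $h\geq0$. On the remaining reading, with $h$ signed and $\phi$ allowed to vanish at negative arguments, the statement is false. Take $T=1/2$, $h\equiv-1$ and $\phi(x)=|1+x|$, which meet all the other hypotheses of the LDP in \cite{GZ}. For $\epsilon=1/n$ the process $Z^\epsilon$ is absorbed at $1$, so it stays at distance at least $1$ from $\eta(t)=4t$. Yet $I(\eta)=\int_0^{1/2}\ell(4;|1-4t|)\,dt$ is finite.
\end{remark}

\subsection{Moderate deviations}\label{SecMDP}

Let $a(\epsilon)>0$ satisfy $a(\epsilon)\to0$ and $a(\epsilon)^2/\epsilon\to\infty$.

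\begin{theorem}\label{MDP}
Under Assumptions \ref{A1} and \ref{A2}, $(Z^\epsilon-Z^0)/a(\epsilon)$ satisfies the LDP on $D[0,T]$ with speed $a(\epsilon)^2/\epsilon$ and good rate function
\[
J(\eta)=\frac12\int_0^T\frac{\left(\eta'(t)-\phi'(HZ^0(t))\int_0^th(t-s)\,d\eta(s)\right)^2}{\phi(HZ^0(t))}\,dt
\]
for $\eta\in\AC[0,T]$, and $J(\eta)=\infty$ for all other $\eta$. Here $0/0=0$, and $x/0=\infty$ for $x>0$.
\end{theorem}

No further lemma is needed for this theorem, and $\phi$ may vanish.

\section{The mean process of a high-dimensional Hawkes process}\label{Mean}

Let $Z^{N,1},\dots,Z^{N,N}$ be counting processes without common jumps, each with intensity $\phi\big(\int_0^{t-}h(t-s)\,d\overline Z^N_s\big)$, where $\overline Z^N$ is their average. Their sum has intensity \eqref{intensity} with $\epsilon=1/N$, so $\overline Z^N$ has the law of $Z^{1/N}$. As in \cite{GZ}, the results above can therefore be restated for the network.

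\begin{theorem}
Let Assumption \ref{A1} hold. Under Assumption \ref{A3}, $\overline Z^N$ satisfies the LDP with speed $N$ and rate function $I$. Under Assumption \ref{A2}, $\sqrt N(\overline Z^N-Z^0)$ converges in distribution to $X$, and $\sqrt N(\overline Z^N-Z^0)/c_N$ satisfies the LDP with speed $c_N^2$ and rate function $J$ whenever $c_N\to\infty$ and $c_N^2/N\to0$.
\end{theorem}

\section{Proofs}\label{Proofs}

We quote three classical results on the Poisson process. The last two are also the starting point in \cite{GZ}.
\begin{itemize}
\item[(P1)] $(P^\epsilon-\id)/\sqrt\epsilon$ converges in distribution on $D[0,\infty)$ to a standard Brownian motion (Donsker's theorem; see \cite{EK}).
\item[(P2)] $P^\epsilon$ satisfies the LDP on every $D[0,U]$ with speed $1/\epsilon$ and good rate function $S_U$, where $L=L_1$ \cite{LS,Mog}.
\item[(P3)] $(P^\epsilon-\id)/a(\epsilon)$ satisfies the LDP on every $D[0,U]$ with speed $a(\epsilon)^2/\epsilon$ and good rate function $S_U$, where $L=L_2$ \cite{Mog,BorMog}.
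\end{itemize}
We also use the substitution rule
\begin{equation}\label{subst}
\int_0^{\tau(t)}g(u)\,du=\int_0^tg(\tau(s))\,\tau'(s)\,ds,
\end{equation}
valid for nondecreasing $\tau\in\AC[0,T]$ and Borel $g$ that is nonnegative or locally integrable.

\begin{proof}[Proof of Lemma \ref{Clock}]
(a) Let $z$ be driven by $p$, with clock $\tau$, and put $C=\phi(0)+\kappa$. Since $z=p\circ\tau$ is nondecreasing, \eqref{basic} gives $\tau'\leq C(1+p\circ\tau)$ a.e. By \eqref{subst},
\begin{equation}\label{apriori}
\int_0^{\tau(t)}\frac{du}{1+p(u)}\leq CT,\qquad t\leq T.
\end{equation}
As $p(u)=O(u)$, there is a $U$ with $\int_0^U(1+p)^{-1}du>CT$. This inequality also holds for $p_n$ when $n$ is large. Then \eqref{apriori}, applied to $p_n$, gives $\Lambda z_n(T)<U$.

(b) Let $u_1<u_2<\cdots$ be the jump points of $p$, and put $u_0=t_0=0$. Once $z$ is known up to its $k$th jump time $t_k$, equation \eqref{TC} forces it to stay constant until the time $t_{k+1}$ at which its clock reaches $u_{k+1}$, and then to jump to $p(u_{k+1})$. By \eqref{apriori} on $[0,t_k]$, we have $u_k<U$ whenever $t_k\leq T$. The construction therefore reaches time $T$ in finitely many steps.

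For $p=P^\epsilon$, the gaps $u_{k+1}-u_k$ are independent exponential variables of mean $\epsilon$. So for $t_k\leq t\leq T$,
\[
\mathbb P(t_{k+1}>t\mid t_1,\dots,t_k)=\exp\left(-\frac1\epsilon\int_{t_k}^t\phi(Hz(s))\,ds\right),
\]
with $z$ held constant after $t_k$. These are the conditional laws that the intensity \eqref{intensity} prescribes for the successive points \cite[Section 7.2]{DVJ}.
\end{proof}

\subsection{Proofs for Section \ref{SecCLT}}

\begin{proof}[Proof of Lemma \ref{Diff}]
Since $p_n\to\id$, Lemma \ref{Clock} keeps the clocks $\tau_n=\Lambda z_n$ in a bounded interval. Equation \eqref{TC} reads $z_n-\Lambda z_n=a_n\,y_n\circ\tau_n$, and this tends to $0$. By \eqref{stable} we get $z_n\to Z^0$, and hence $\tau_n\to Z^0$, uniformly. Thus, in the uniform norm,
\[
z_n-\Lambda z_n=a_n\,y\circ Z^0+o(a_n).
\]
Now put $x=(1-A)^{-1}(y\circ Z^0)$ and $\zeta_n=Z^0+a_nx$. The quotients
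\[
\frac{\phi(HZ^0+a_nHx)-\phi(HZ^0)}{a_n}
\]
are bounded by $\kappa\|x\|_T$ and converge pointwise to $\phi'(HZ^0)Hx$. By dominated convergence, $\Lambda\zeta_n=Z^0+a_nAx+o(a_n)$. Therefore
\[
\zeta_n-\Lambda\zeta_n=a_n(x-Ax)+o(a_n)=a_n\,y\circ Z^0+o(a_n),
\]
and \eqref{stable} gives $\|z_n-\zeta_n\|_T=o(a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Let $\epsilon_n\to0$. By (P1) and Skorokhod's representation theorem, there are copies of the $P^{\epsilon_n}$ for which $(P^{\epsilon_n}-\id)/\sqrt{\epsilon_n}$ converges almost surely, locally uniformly, to a Brownian motion $B$. For the corresponding copies of $Z^{\epsilon_n}$, Lemma \ref{Diff} gives
\[
\frac{Z^{\epsilon_n}-Z^0}{\sqrt{\epsilon_n}}\longrightarrow(1-A)^{-1}(B\circ Z^0)\qquad\text{almost surely}.
\]
Both $B\circ Z^0$ and $M=\int_0^\cdot\sqrt{\phi(HZ^0(s))}\,dW_s$ are continuous centered Gaussian processes with covariance $Z^0_{s\wedge t}$. The limit therefore has the law of $(1-A)^{-1}M$, the unique continuous solution of \eqref{Gauss}. It is Gaussian because $(1-A)^{-1}$ is bounded and linear.
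\end{proof}

\subsection{Proofs for Section \ref{SecLDP}}

\begin{proof}[Proof of Lemma \ref{Cont}]
\emph{Uniqueness.} Let $z$ and $\tilde z$ be solutions, with clocks $\tau$ and $\tilde\tau$. Both are continuous and nondecreasing. By Assumption \ref{A3}, the continuous function $\tau'=\phi(Hz)$ is positive, so $\tau'\geq c$ for some $c>0$.

Let $[0,t_0]$ be the largest initial interval on which $\tau=\tilde\tau$, and suppose $t_0<T$. Fix $t\in(t_0,T]$ and put $d=\|\tau-\tilde\tau\|_t>0$. For $s\in[t_0,t]$, the number $|z(s)-\tilde z(s)|$ is the $dp$-measure of the interval between $\tau(s)$ and $\tilde\tau(s)$. This interval is contained in
\[
K_t=[\tau(t_0),\,\tau(t)\vee\tilde\tau(t)].
\]
A given level $u$ can belong to it only if $|\tau(s)-u|\leq d$, which happens for a set of times $s$ of length at most $2d/c$. By \eqref{basic} and Fubini's theorem,
\[
d\leq\kappa\int_{t_0}^t|z(s)-\tilde z(s)|\,ds\leq\frac{2\kappa d}{c}\int_{K_t}dp.
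\]
Divide by $d$ and let $t\downarrow t_0$. Since $p$ is continuous, $\int_{K_t}dp\to0$, a contradiction. So $\tau=\tilde\tau$ and $z=\tilde z$.

\emph{Existence and convergence.} Let $z_n$ be driven by $p_n$, where $p_n\to p$ locally uniformly. By Lemma \ref{Clock}, the clocks $\tau_n$ are uniformly bounded, and hence so are the $z_n=p_n\circ\tau_n$. By \eqref{basic}, the $\tau_n$ have a common Lipschitz constant. Every subsequence thus has a further subsequence along which $\tau_n\to\tau$ uniformly, for some $\tau$. Along it, $z_n\to z:=p\circ\tau$ uniformly, and $\tau=\lim\Lambda z_n=\Lambda z$. So $z$ is driven by $p$. Taking the step drivers $p_n=\lfloor np\rfloor/n$ proves existence. For general $p_n$, uniqueness shows that the whole sequence converges to $\Gamma p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Contr}]
For $y$ with $S(y)<\infty$, consider the tubes $\mathcal T_k(y)=\{v:\|v-y\|_k<1/k\}$, $k\in\mathbb N$. For every $\delta>0$ there is a $k$ such that
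\begin{equation}\label{tube}
\epsilon<1/k\ \text{ and }\ Y^\epsilon\in\mathcal T_k(y)\quad\Longrightarrow\quad\|V^\epsilon-Gy\|_T<\delta,
\end{equation}
since otherwise one counterexample for each $k$ would contradict the hypothesis on $G$. The LDP on $D[0,k]$ gives
\[
\liminf_{\epsilon\to0}\frac{\log\mathbb P(Y^\epsilon\in\mathcal T_k(y))}{b(\epsilon)}\geq-S(y).
\]
Together with \eqref{tube}, this proves the lower bound.

It also shows that every $\tilde y$ with $S(\tilde y)<\infty$ is the limit of some sequence $Y^{\epsilon_n}(\omega_n)$ with $\epsilon_n\to0$. If $\tilde y\in\mathcal T_k(y)$, then \eqref{tube} gives $\|G\tilde y-Gy\|_T\leq\delta$. So $G$ is continuous for locally uniform convergence. The sets $\{S\leq r\}$ are compact in this topology by a diagonal argument. Hence $\{R\leq r\}=\bigcap_{r'>r}G(\{S\leq r'\})$ is compact.

For the upper bound, let $0\leq r<\inf_{\overline E}R$. For each $y\in\{S\leq r\}$ we have $Gy\notin\overline E$, so we can choose a tube as in \eqref{tube} with $\delta$ less than the distance from $Gy$ to $E$. Finitely many of these tubes cover $\{S\leq r\}$. Let $O$ be their union and $U$ their largest index. Then $V^\epsilon\in E$ implies $Y^\epsilon\notin O$ for $\epsilon<1/U$. We may regard $O$ as an open subset of $D[0,U]$. It contains $\{S_U\leq r\}$, because a path on $[0,U]$ can be continued with slope $m$ at no cost. The LDP on $D[0,U]$ now gives $\limsup_{\epsilon\to0}b(\epsilon)^{-1}\log\mathbb P(V^\epsilon\in E)\leq-r$.
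\end{proof}

\begin{proof}[Proof of Lemma \ref{Cost}]
Suppose $S(y)<\infty$ and $y\circ\tau=w$. By \eqref{subst} with $g=y'$, we have $w\in\AC[0,T]$ and $w'=(y'\circ\tau)\tau'$ a.e. By \eqref{subst} with $g=L(y')$, the integral in the statement equals $S_{\tau(T)}(y)\leq S(y)$.

Conversely, suppose that $w\in\AC[0,T]$ and that the integral is finite, so that $w'=0$ a.e.\ on $\{\tau'=0\}$. Since $\tau$ is strictly increasing on $\{\tau'>0\}$, we can define a Borel function $g$ by $g(\tau(t))=w'(t)/\tau'(t)$ when $\tau'(t)>0$, and $g=m$ at all other points. By \eqref{subst}, $g$ is locally integrable, $y=\int_0^\cdot g$ satisfies $y\circ\tau=w$, and $S(y)$ equals the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Take $L=L_1$. Since $x\leq L_1(x)+e-1$, a path $p$ with $S(p)<\infty$ satisfies $p(u)\leq S(p)+(e-1)u$, and so it is a continuous driver. By (P2) and Lemma \ref{Cont}, Lemma \ref{Contr} applies to $Y^\epsilon=P^\epsilon$, $V^\epsilon=Z^\epsilon$ and $G=\Gamma$. The rate function is
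\[
R(\eta)=\inf\{S(p):p\circ\Lambda\eta=\eta\}.
\]
This is infinite unless $\eta$ is continuous and nondecreasing with $\eta(0)=0$. For such $\eta$, apply Lemma \ref{Cost} with $\tau=\Lambda\eta$ and $w=\eta$. As $\tau'L_1(\eta'/\tau')=\ell(\eta';\tau')$ and $\tau'=\phi(H\eta)$, we obtain $R=I$.
\end{proof}

\subsection{Proofs for Section \ref{SecMDP}}

\begin{proof}[Proof of Theorem \ref{MDP}]
Take $L=L_2$. By (P3) and Lemma \ref{Diff}, Lemma \ref{Contr} applies to
\[
Y^\epsilon=\frac{P^\epsilon-\id}{a(\epsilon)},\qquad V^\epsilon=\frac{Z^\epsilon-Z^0}{a(\epsilon)},\qquad Gy=(1-A)^{-1}(y\circ Z^0).
\]
The rate function is $R(\eta)=\inf\{S(y):y\circ Z^0=\eta-A\eta\}$. The path $w=\eta-A\eta$ belongs to $\AC[0,T]$ exactly when $\eta$ does, and then $w'=\eta'-\phi'(HZ^0)H\eta$. Lemma \ref{Cost} with $\tau=Z^0$ gives $R=J$.
\end{proof}

\end{document}
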